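\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Rad}{\mathrm{Rad}}
\begin{document}

\title{Lifting Rademacher sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cotype $q$ passes from an arbitrary Banach space to its quotient by any
subspace with Gordon--Lewis local unconditional structure (GL-l.u.st.).
In fact, Rademacher sums lift through every quotient map whose kernel has
finite cotype and GL-l.u.st., or is the predual of a von Neumann algebra.
\end{abstract}

\maketitle

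\section{Introduction}

Thirty years ago Johnson [J] found an obstruction to local unconditional
structure for kernels of quotient maps. Suppose that $L$ embeds into a
Banach lattice of finite cotype, and let $X$ be a subspace of $L$ with
GL-l.u.st. The main result of [J], Corollary~2.2 there, is that $L/X$ has
finite cotype. (By [MP], a space has finite cotype exactly when it does not
contain $\ell_\infty^n$'s uniformly.) Shortly before, Kalton and
Pe\l czy\'nski [KP] had obtained this conclusion when $L$ and $X$ are
$\mathcal L_1$ spaces, answering a question of Bourgain and Pisier [Bou2].

Two questions remain. Does the lattice containing $L$ play any role? And
which cotype does the quotient have? Corollary~\ref{cotype} answers both:
\emph{if $L$ is any Banach space of cotype $q$ and $X\subset L$ has
GL-l.u.st., then $L/X$ has cotype $q$.} If $L$ is an $L_1$ space, the
quotient also satisfies Grothendieck's theorem. As far as I know, these
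conclusions are new even for a copy of $\ell_1$ in $L_1$. The estimates are
sharp enough to determine, up to absolute constants, the GL-l.u.st.\ constant
of the kernel of every quotient map from $L_1$ onto $\ell_p^n$
(Corollary~\ref{sharp}).

The argument of [J] ends by showing that a certain space is not complemented
in its bidual; see [FJP] for later work in this direction. That obstruction
does not see the exponent of cotype, since the kernel of a quotient map from
$\ell_1$ onto $\ell_p$, $1<p<\infty$, is complemented in its bidual
[KP, Proposition~2.3]. We prove instead, in Theorem~\ref{main}, that
Rademacher sums in $L/X$ can be lifted to $L$, with no hypothesis at all
on $L$. The theorem also covers kernels which are noncommutative $L_1$
spaces, although these need not have GL-l.u.st.

The model for such a statement is Pisier's lifting theorem for subspaces
which do not contain $\ell_1^n$'s uniformly [Pis2]. It extends the work of
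Kisliakov [Kis] and Pisier [Pis1] on reflexive subspaces of $L_1$. Its proof
uses the boundedness of the Rademacher projection, which fails for
$X=\ell_1$. Cotype $2$ is also known for some particular quotients whose
kernels do contain $\ell_1$. These include $L_1/H_1$, by Bourgain [Bou3];
quotients of $L_1$ by subsequences of the Haar system, by Dilworth,
Kutzarova, Ostrovskii and Speckhofer [DKOS]; and noncommutative Hardy
quotients, by Gao, Huang, Xu and Zhu [GHXZ]. Those proofs use the position
of the subspace, whereas our hypotheses concern only its isomorphic type.

For kernels with GL-l.u.st., our substitute for the Rademacher projection
starts from a recent scalar inequality of Nasseri [N], who used it to embed
the quotient of $L_1$ by the Rademacher span into $L_1$. It bounds the
distance from a function on the discrete cube to the affine functions by a
four point difference. We observe that a vector valued inequality of this
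kind produces liftings, and we prove one for lattices of finite cotype. The
noncommutative case needs a separate argument.

Section~1 collects the tools and section~2 contains the new results. Two
known facts from section~1, one of them Nasseri's inequality, are reproved in
the appendix. Subspaces are closed, scalars are real, and complex spaces are
regarded as real ones. Unexplained terminology is that of [DJT].

\section{Probabilistic and algebraic preliminaries}

Let $\Omega=\{-1,1\}^n$ carry the uniform probability. No constant below
depends on $n$ unless this is displayed. For a random vector $h$ in a normed
space we write $\|h\|_r=(\E\|h\|^r)^{1/r}$. For $y=(y_1,\dots,y_n)\in Y^n$
and $t\in\R^n$, put
\[
y(t)=\sum_{i=1}^n t_iy_i,\qquad
\|y\|_{\Rad}=\E_{\omega\in\Omega}\|y(\omega)\|.
\]
The functions $y(\cdot)$ on $\Omega$ are called \emph{linear}, and the sum of
a linear function and a constant is called \emph{affine}. The cotype $q$
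constant $C_q(Y)$ is the least $C$ such that
$(\sum\|y_i\|^q)^{1/q}\le C\|y\|_{\Rad}$ for all finite sequences $y$.

Let $X$ be a subspace of $L$ and let $Q:L\to L/X$ be the quotient map. We
call $z\in L^n$ a \emph{lifting} of $y\in(L/X)^n$ if $Qz_i=y_i$ for all $i$.
Define $\lambda(X)$ to be the infimum of the numbers $\lambda$ with the
following property: for every Banach space $L$ containing $X$ isometrically,
every finite sequence $y$ in $L/X$ has a lifting $z$ with
$\|z\|_{\Rad}\le\lambda\|y\|_{\Rad}$. We always assume $X\ne\{0\}$. Since
$\|y_i\|\le\|z_i\|$,
\begin{equation}\label{cq}
C_q(L/X)\le\lambda(X)\,C_q(L).
\end{equation}

The pushout construction, on which [KP] and [J] rely heavily, shows that
$\lambda$ behaves well under factorization.

\begin{lemma}\label{factor}
If $a:X\to Z$ and $b:Z\to X^{**}$ are operators and $ba$ is the canonical
embedding, then $\lambda(X)\le\|a\|\,\|b\|\,\lambda(Z)$.
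\end{lemma}

\begin{proof}
Normalize so that $\|a\|=1$, and hence $\|b\|\ge1$. Given $L\supset X$, put
\[
W=(Z\oplus_1L)/\{(a\xi,-\xi):\xi\in X\}.
\]
Then $Z$ embeds isometrically into $W$, and $[\zeta,l]\mapsto Ql$ identifies
$W/Z$ isometrically with $L/X$ [KP, Lemma~1.2]. Identify $X^{**}$ with
$X^{\perp\perp}\subset L^{**}$. The map $[\zeta,l]\mapsto b\zeta+l$ from $W$
to $L^{**}$ is well defined and has norm at most $\|b\|$.

Let $\lambda>\lambda(Z)$ and $y\in(L/X)^n$. Lifting $y$ to $W$ and applying
this map, we get a lifting $l\in L^n$ of $y$ and $\xi\in(X^{\perp\perp})^n$
with $\|l+\xi\|_{\Rad}\le\lambda\|b\|\,\|y\|_{\Rad}$. Let
$V\subset L_1(\Omega;L)$ be the space of $X$-valued linear functions. The
distance from $l(\cdot)$ to $V$ equals its distance to $V^{\perp\perp}$ in
the bidual $L_1(\Omega;L^{**})$. As $\xi(\cdot)\in V^{\perp\perp}$, this
distance is at most $\lambda\|b\|\,\|y\|_{\Rad}$.
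\end{proof}

The GL-l.u.st.\ constant $\chi(X)$ of [GL] is the infimum of the numbers $C$
such that, for every finite dimensional $G\subset X$, the inclusion factors
as $G\xrightarrow{a}E\xrightarrow{b}X$ with $\|a\|\,\|b\|\le C$, where $E$ is
a finite dimensional Banach lattice. Thus $E$ is some $\R^m$ with a
$1$-unconditional norm, and operations in $E$ are performed coordinatewise.
The space $X$ has GL-l.u.st.\ if $\chi(X)<\infty$. Banach lattices and their
complemented subspaces have this property.

We say that $E$ is \emph{$r$-concave with constant one} if
$\sum\|e_j\|^r\le\|(\sum|e_j|^r)^{1/r}\|^r$ for all finite sequences in $E$.
Equivalently, every finitely valued random vector $e$ in $E$ satisfies
\begin{equation}\label{concave}
(\E\|e\|^r)^{1/r}\le\|(\E|e|^r)^{1/r}\|.
\end{equation}
The next fact is a quantitative form of a result from [FJT].

\begin{fact}\label{renorm}
Let $X$ have cotype $q<\infty$ and GL-l.u.st. For every finite dimensional
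$G\subset X$, the inclusion factors as $G\xrightarrow{a}E\xrightarrow{b}X$,
where $E$ is a finite dimensional lattice which is $(q+1)$-concave with
constant one, $\|b\|\le1$, and $\|a\|\le\gamma_qC_q(X)\chi(X)$. The number
$\gamma_q$ depends only on $q$.
\end{fact}

For $0\le\rho\le1$, the noise operator $T_\rho$ multiplies the Walsh
coefficient $\hat h(S)$ of a function on $\Omega$ by $\rho^{|S|}$. It is
convolution with a probability measure, so it is a contraction on all vector
valued $L_r$ spaces.

Let $\omega^0,\omega^1$ be independent uniform points of $\Omega$. Exchange
their $i$-th coordinates with probability $1/2$, independently for each $i$,
and call the resulting points $\omega^2,\omega^3$. For a function $h$ on
$\Omega$ put
\[
Dh=h(\omega^0)+h(\omega^1)-h(\omega^2)-h(\omega^3).
\]
This difference comes from property testing [DG], [BP]. Each $\omega^j$ is
uniform, so $\|Dh\|_r\le4\|h\|_r$. Also $D$ annihilates affine functions,
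because $\omega^0+\omega^1=\omega^2+\omega^3$. The points $\omega^2$ and
$\omega^3$ are independent. For $i\in\{0,1\}$ and $j\in\{2,3\}$, the
transition operator from $\omega^i$ to $\omega^j$ is $T_{1/2}$. In particular
each pair $(\omega^0,\omega^j)$ has a symmetric law, and
\begin{equation}\label{small}
\PP(\omega^0\in B,\ \omega^j\in B)\le\PP(B)^{4/3}
\qquad(B\subset\Omega,\ j=1,2,3).
\end{equation}
For $j=1$ this is clear. For $j=2,3$ it is Bonami's inequality
$\|T_{1/\sqrt2}f\|_2\le\|f\|_{3/2}$ [Bon], applied to $f=1_B$.

\begin{fact}[Nasseri {[N]}]\label{scalar}
There is an absolute constant $\kappa$ such that for every $h:\Omega\to\R$
there is an affine $A:\Omega\to\R$ with $\E|h-A|\le\kappa\,\E|Dh|$.
\end{fact}

\section{Lifting Rademacher sums}

Our main result is the following.

\begin{theorem}\label{main}
\textup{(a)} If $X$ has cotype $q<\infty$ and GL-l.u.st., then
\[
\lambda(X)\le K_q\,C_q(X)\,\chi(X),
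\]
where $K_q$ depends only on $q$.

\textup{(b)} If the canonical embedding of $X$ factors as
$X\xrightarrow{a}M_*\xrightarrow{b}X^{**}$, where $M$ is a von Neumann
algebra, then $\lambda(X)\le K\|a\|\,\|b\|$, where $K$ is an absolute
constant.
\end{theorem}

\begin{corollary}\label{cotype}
Let $X$ be a subspace of a Banach space $L$. Assume that $X$ has GL-l.u.st.,
or that $X^{**}$ is isomorphic to a complemented subspace of the predual of a
von Neumann algebra.
\begin{enumerate}
\item If $L$ has cotype $q$, $2\le q<\infty$, then $L/X$ has cotype $q$. In
particular, if $L/X$ contains $\ell_\infty^n$'s uniformly, then so does $L$.
\item If $L=L_1(\mu)$, then $L/X$ has cotype $2$, and every operator from
$L/X$ into $\ell_2$ is absolutely summing.
\end{enumerate}
\end{corollary}

In the corollary, GL-l.u.st.\ cannot be weakened to the Gordon--Lewis
property, which asks that absolutely summing operators on $X$ factor through
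$L_1$ spaces. Every subspace of $L_1$ has that property, because $2$-summing
operators extend, and yet $c_0$ is a quotient of $L_1$.
Remark~\ref{needed} shows that the cotype assumption in
Theorem~\ref{main}(a) is needed as well.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Everything rests on a lattice valued form of Fact~\ref{scalar}, which we
state now and prove afterwards.

\begin{lemma}\label{lattice}
Let $1\le r<\infty$, and let $E$ be a finite dimensional lattice which is
$r$-concave with constant one. For every $h:\Omega\to E$ there is an affine
$A:\Omega\to E$ with $\|h-A\|_r\le\kappa_r\|Dh\|_r$, where $\kappa_r$ depends
only on $r$.
\end{lemma}

Let $X\subset L$, let $y\in(L/X)^n$, and put $r=q+1$. We lift the function
$y(\cdot)$ in two ways. First take any lifting $l\in L^n$ of $y$, with no
control of its norm. Then choose, point by point, $F:\Omega\to L$ with
\begin{equation}\label{F}
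QF(\omega)=y(\omega),\qquad\|F(\omega)\|\le2\|y(\omega)\|.
\end{equation}
The function $h=F-l(\cdot)$ takes its values in a finite dimensional subspace
$G$ of $X$. Although $h$ may be very large, we have $Dh=DF$, and so
$\|Dh\|_r\le8\|y(\cdot)\|_r$.

Take $a$, $b$ and $E$ from Fact~\ref{renorm}, and apply Lemma~\ref{lattice}
to $ah$. This gives an affine $A:\Omega\to E$ with
\[
\|h-bA\|_r\le\|ah-A\|_r\le\kappa_r\|a\|\,\|Dh\|_r
\le8\kappa_r\|a\|\,\|y(\cdot)\|_r.
\]
The function $l(\cdot)+bA=F-(h-bA)$ is affine. Its odd part is a linear
function $z(\cdot)$, and $z$ is a lifting of $y$ because $bA$ is $X$-valued.
Passing to the odd part does not increase the norm, so
\[
\|z\|_{\Rad}\le(2+8\kappa_r\|a\|)\,\|y(\cdot)\|_r.
\]
By Kahane's inequality, $\|y(\cdot)\|_r$ is at most $\|y\|_{\Rad}$ times a
constant depending only on $r$. Since $C_q(X)\chi(X)\ge1$, this proves (a).
\end{proof}

When $E=\ell_1^m$ and $r=1$, Lemma~\ref{lattice} follows by summing
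Fact~\ref{scalar} over the coordinates. For a general lattice, working
coordinatewise controls only the norm of $\E|h-A|$, which can be much smaller
than $\|h-A\|_r$. The discrepancy comes from large values taken on small
sets, and these sets vary with the coordinate. The next statement deals with
them.

\begin{sublemma}\label{disjoint}
Let $E=\R^m$ be as in Lemma~\ref{lattice} and let $\eta>0$. Suppose that each
coordinate $f_s$ of $f:\Omega\to E$ vanishes off a set $B_s$ with
$\PP(B_s)\le\eta^3$. Then
\[
\big\|\,|f(\omega^0)|\wedge|f(\omega^j)|\,\big\|_r\le2\eta^{1/r}\|f\|_r
\qquad(j=1,2,3).
\]
\end{sublemma}

\begin{proof}
Fix $j$. We order each $B_s$ by the greedy procedure familiar for sparse
graphs. If $B\subset B_s$ is nonempty, then \eqref{small} gives
$\PP(\omega^j\in B\mid\omega^0\in B)\le\eta$. Hence some $u\in B$ satisfies
$\PP(\omega^j\in B\mid\omega^0=u)\le\eta$. Start with $B=B_s$, put such a
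point first, delete it, and repeat with what is left. This defines a linear
order $\preceq_s$ on $B_s$.

Let $\theta_s(u,v)=1$ if $u,v\in B_s$ and $u\preceq_sv$, and let
$\theta_s(u,v)=0$ otherwise. By construction,
\begin{equation}\label{theta}
\E\big[\theta_s(u,\omega^j)\mid\omega^0=u\big]\le\eta
\qquad\text{for all $u\in\Omega$ and all $s$.}
\end{equation}
Put $\theta=(\theta_s)_{s\le m}$. Any two points of $B_s$ are comparable, so
\begin{equation}\label{min}
|f(u)|\wedge|f(v)|\le|f(u)|\,\theta(u,v)+|f(v)|\,\theta(v,u)
\qquad(u,v\in\Omega).
\end{equation}
Apply \eqref{concave} conditionally on $\omega^0=u$, and then use
\eqref{theta}. We obtain
\[
\E\Big[\big\|\,|f(u)|\,\theta(u,\omega^j)\big\|^r\Bigm|\omega^0=u\Big]
\le\eta\,\|f(u)\|^r.
\]
So the first term on the right of \eqref{min}, evaluated at
$(u,v)=(\omega^0,\omega^j)$, has $L_r$ norm at most $\eta^{1/r}\|f\|_r$. The
second term has the same distribution, since the law of
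$(\omega^0,\omega^j)$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lattice}]
Put $d=\E|Dh|\in E$, so that $\|d\|\le\|Dh\|_r$. Apply Fact~\ref{scalar} to
each coordinate of $h$ and subtract the resulting affine function. This does
not change $Dh$, so we may assume that $\E|h_s|\le\kappa d_s$ for all $s$. We
shall bound $\|h\|_r$.

Set $\eta=12^{-r}$ and $t=\kappa\eta^{-3}$, and let
\[
B_s=\{|h_s|>td_s\},\qquad f_s=h_s1_{B_s}.
\]
Markov's inequality gives $\PP(B_s)\le\eta^3$. (If $d_s=0$, then $h_s=0$ and
$B_s$ is empty.) Since $|h-f|\le td$ everywhere,
\begin{equation}\label{trunc}
\|h-f\|_r\le t\|Dh\|_r,\qquad\|Df\|_r\le(1+4t)\|Dh\|_r.
\end{equation}
From $|f(\omega^0)|\le|Df|+\sum_{j=1}^3|f(\omega^j)|$ it follows, coordinate
by coordinate, that
\[
|f(\omega^0)|\le|Df|+\sum_{j=1}^3|f(\omega^0)|\wedge|f(\omega^j)|.
\]
Sublemma~\ref{disjoint} now gives $\|f\|_r\le\|Df\|_r+\frac12\|f\|_r$. Thus
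$\|f\|_r\le2\|Df\|_r$, and \eqref{trunc} yields
$\|h\|_r\le(2+9t)\|Dh\|_r$.
\end{proof}

In the noncommutative case there are no coordinates to work with. We compare
instead two estimates for a sum of independent copies of a nearly optimal
lifting.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Taking real and imaginary parts shows that $M_*$ is $2$-isomorphic to the
hermitian part of $(M\oplus M)_*$. By Lemma~\ref{factor}, it is therefore
enough to bound $\lambda(X)$ by an absolute constant when $X$ is the
hermitian part of a predual $M_*$. Then $X^*$ is the self-adjoint part
$M_{sa}$ of $M$. Moreover $C_2(X)\le c$ for an absolute constant $c\ge1$
([TJ]; see also [PX, Corollary~5.8]).

Let $k$ be an integer, to be fixed at the end, and let
$\sigma^1,\dots,\sigma^k$ be independent uniform points of $\Omega$. Again we
postpone the proof of one lemma.

\begin{lemma}\label{copies}
Let $h:\Omega\to X$ and $\phi:\Omega\to M_{sa}$ be odd functions, with
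$\|\phi\|_\infty\le1$ and $\|\E\phi^2\|\le1/k$. Then
\[
|\E\langle h,\phi\rangle|\le\frac3k\,\E\Big\|\sum_{j=1}^kh(\sigma^j)\Big\|.
\]
\end{lemma}

Let $X\subset L$, and let $y\in(L/X)^n$ satisfy $\|y\|_{\Rad}=1$. Let
$\Lambda\ge1$ be the infimum of $\|z\|_{\Rad}$ over all liftings $z$ of $y$,
and fix a lifting with $\|z\|_{\Rad}\le2\Lambda$. Choose an odd $F$
satisfying \eqref{F}, so that $\|F\|_1\le2$. Put
\[
h=z(\cdot)-F,\qquad\Sigma=\sigma^1+\dots+\sigma^k.
\]

We first estimate $\E\|z(\Sigma)\|$ from below. The function $h$ is odd and
$X$-valued, and its distance in $L_1(\Omega;X)$ to the linear functions is at
least $\Lambda-2$. By the Hahn--Banach theorem there is $f:\Omega\to M_{sa}$
with $\|f\|_\infty\le1$, with $\hat f(S)=0$ whenever $|S|=1$, and with
$\E\langle h,f\rangle\ge\Lambda-2$. We may replace $f$ by its odd part, and
then $\hat f(S)=0$ for $|S|<3$.

Set $\rho=k^{-1/6}$ and $\phi=T_\rho f$. Then $\phi$ is odd,
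$\|\phi\|_\infty\le1$, and in the order of $M$
\[
\E\phi^2=\sum_{|S|\ge3}\rho^{2|S|}\hat f(S)^2\le\rho^6\,\E f^2\le\frac1k.
\]
Since $z(\cdot)$ is linear, $T_\rho h=\rho h+\rho F-T_\rho F$. Consequently
\[
\E\langle h,\phi\rangle=\E\langle T_\rho h,f\rangle
\ge\rho(\Lambda-2)-2\rho-2\ge\rho\Lambda-6.
\]
Also $\E\|\sum_jh(\sigma^j)\|\le\E\|z(\Sigma)\|+2k$. So Lemma~\ref{copies}
gives
\begin{equation}\label{lower}
k^{-1/6}\Lambda\le12+\frac3k\,\E\|z(\Sigma)\|.
\end{equation}

The estimate from above uses the cotype of $X$. Given
$v=(v_1,\dots,v_N)\in L^N$, choose $\xi_j\in X$ with
$\|v_j-\xi_j\|\le2\|Qv_j\|$. From $\sum\|\xi_j\|\le c\sqrt N\|\xi\|_{\Rad}$
we get
\begin{equation}\label{relative}
\sum_{j=1}^N\|v_j\|\le c\sqrt N\Big(\|v\|_{\Rad}+4\sum_{j=1}^N\|Qv_j\|\Big).
\end{equation}
For $0\le p\le1$, let $\delta^p$ be a random vector in $\{-1,0,1\}^n$ with
independent symmetric coordinates, each nonzero with probability $p$. By the
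contraction principle, $g(p)=\E\|z(\delta^p)\|$ is nondecreasing,
$g(p)\le2\Lambda$, and $\E\|y(\delta^p)\|\le1$.

Assign each $i\le n$, independently and uniformly, to one of $N$ classes
$I_1,\dots,I_N$. Let $\omega\in\Omega$ be uniform and independent of the
classes, and put $v_j=z(\omega1_{I_j})$. Each $\omega1_{I_j}$ is distributed
as $\delta^{1/N}$. For any fixed signs, $\sum_j\pm\omega1_{I_j}$ is uniform
on $\Omega$. Taking expectations in \eqref{relative} and dividing by $N$, we
find that
\begin{equation}\label{thin}
g(1/N)\le\frac{2c\Lambda}{\sqrt N}+4c\sqrt N.
\end{equation}

Now $\Sigma$ is the sum over $t=1,\dots,k$ of the vectors
$(\operatorname{sign}(\Sigma_i)1_{\{|\Sigma_i|\ge t\}})_{i\le n}$. The $t$-th
of these is distributed as $\delta^{p_t}$, where $p_t\le k/t^2$ by
Chebyshev's inequality. We claim that
\[
g(p_t)\le4c\sqrt k\,(\Lambda/t+1)\qquad(1\le t\le k).
\]
For $t<\sqrt k$ this follows from $g\le2\Lambda$. For $t\ge\sqrt k$ use
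\eqref{thin} with $N=\lfloor t/\sqrt k\rfloor^2$, noting that $p_t\le1/N$ and
$t/(2\sqrt k)\le\sqrt N\le\sqrt k$. Summing over $t$ and substituting in
\eqref{lower}, we arrive at
\[
k^{-1/6}\Lambda\le12+12c\,k^{-1/2}(1+\log k)\,\Lambda+12c\sqrt k.
\]
Fix $k$ so large that $12c\,k^{-1/2}(1+\log k)\le\frac12k^{-1/6}$. Then
$\Lambda\le24k^{1/6}(1+c\sqrt k)$, which is an absolute constant.
\end{proof}

Lemma~\ref{copies} is a dual form of the lower Rosenthal estimate in
noncommutative $L_1$, for which see Junge [Ju]. We give a direct proof by a
Riesz product. The scheme of solving a dual problem approximately and
absorbing the error is the one used in [HM].

\begin{proof}[Proof of Lemma~\ref{copies}]
For $\psi:\Omega\to M$ put
\[
J(\psi)=\max\{\|\psi\|_\infty,\ \sqrt k\,\|\E\psi^*\psi\|^{1/2}\}.
\]
This is a norm, and $J(u\psi v)\le\|u\|\,\|v\|\,J(\psi)$ for $u,v\in M$. Let
$H$ be the supremum of $|\E\langle h,\psi\rangle|$ over all odd
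$\psi:\Omega\to M_{sa}$ with $J(\psi)\le1$. Clearly $H<\infty$.

Fix such a $\psi$ and put $m=\E e^{i\psi}=\E\cos\psi$. Then
$0\le1-m\le\frac12\E\psi^2\le\frac1{2k}$, so $\|m\|\le1$ and
$\|1-m^j\|\le j/(2k)$. The function
\[
\tilde\psi=\frac1k\sum_{j=1}^km^{j-1}(\sin\psi)\,m^{k-j}
\]
is odd and self-adjoint. Functional calculus gives $J(\sin\psi)\le1$ and
$J(\psi-\sin\psi)\le1/6$. Moreover,
\[
J\big(m^{j-1}(\sin\psi)\,m^{k-j}-\sin\psi\big)
\le\|1-m^{j-1}\|+\|1-m^{k-j}\|\le\tfrac12.
\]
Hence $J(\psi-\tilde\psi)\le2/3$.

The product $U=e^{i\psi(\sigma^1)}\cdots e^{i\psi(\sigma^k)}$ is unitary, and
$\E[U\mid\sigma^j]=m^{j-1}e^{i\psi(\sigma^j)}m^{k-j}$. Since $h$ is odd and
$\cos\psi$ is even, the duality between $M_*$ and $M$ gives
\[
\E\Big\langle\sum_{j=1}^kh(\sigma^j),U\Big\rangle
=ik\,\E\langle h,\tilde\psi\rangle.
\]
Therefore
$|\E\langle h,\psi\rangle|\le\frac1k\E\|\sum_jh(\sigma^j)\|+\frac23H$. Taking
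the supremum over $\psi$ completes the proof of the lemma, and with it that
of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cotype}]
The subspace $X$ inherits the cotype of $L$, so $\lambda(X)<\infty$ by
Theorem~\ref{main}. Part (1) follows from \eqref{cq} and [MP].

Let $L=L_1(\mu)$, let $u:L/X\to\ell_2$ be an operator, and let
$g_1,\dots,g_n$ be orthonormal in $\ell_2$. If $z$ is a lifting of $y$, then
\[
\sum_i|\langle uy_i,g_i\rangle|
\le\|u\|\int\Big(\sum_i|z_i|^2\Big)^{1/2}d\mu
\le\sqrt2\,\|u\|\,\|z\|_{\Rad}.
\]
The first inequality holds because the functions $Q^*u^*g_i$ satisfy
$\sum_i|Q^*u^*g_i|^2\le\|u\|^2$ almost everywhere on the supports of the
$z_i$. The second is Khintchine's inequality. Thus
\begin{equation}\label{GT}
\sum_i|\langle uy_i,g_i\rangle|\le\sqrt2\,\lambda(X)\,\|u\|\,\|y\|_{\Rad}.
\end{equation}

The passage from here to (2) is standard. Let $v:\ell_\infty^n\to L/X$ have
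norm one. Since $L/X$ has cotype $2$, we have $\pi_2(v)\le C$ with $C$
independent of $n$ and $v$ [DJT, Theorem~11.14]. By Pietsch's theorem,
$ve_i=\alpha_iwe_i$, where $\sum\alpha_i^2=1$ and $w:\ell_2^n\to L/X$ has
norm at most $C$. Choose an orthonormal basis $(f_i)$ of $\ell_2^n$ and
orthonormal vectors $g_i$ with $uwf_i=s_ig_i$. Applying \eqref{GT} to
$y_i=s_iwf_i$ gives
\[
\sum s_i^2\le\sqrt2\,\lambda(X)\,C\,\|u\|\Big(\sum s_i^2\Big)^{1/2}.
\]
Hence $\sum\|uve_i\|\le\|uw\|_{HS}\le\sqrt2\,\lambda(X)\,C\,\|u\|$, and $u$ is
absolutely summing.
\end{proof}

Since $H_1$ has an unconditional basis [Mau], Corollary~\ref{cotype} includes
Bourgain's theorem that $L_1/H_1$ has cotype $2$, and extends it to every
isomorphic copy of $H_1$ in every space of cotype $2$. It also shows that the
kernel of a surjection from an $L_1$ space onto $\ell_p$, $1<p<\infty$, never
has GL-l.u.st. Here is the finite dimensional version.

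\begin{corollary}\label{sharp}
Let $1\le p\le\infty$ and $\beta=\min\{\frac12,1-\frac1p\}$. If $X$ is a
nonzero subspace of $L_1(\mu)$ and $L_1(\mu)/X$ is isometric to $\ell_p^n$,
then
\[
\alpha\,n^\beta\le\chi(X)\le3n^\beta,
\]
where $\alpha>0$ is an absolute constant.
\end{corollary}

\begin{proof}
In \eqref{GT}, let $u$ be the formal identity from $\ell_p^n$ into $\ell_2$,
and let $y_i$ and $g_i$ be the unit vectors. Then
$\|u\|\,\|y\|_{\Rad}=n^{1-\beta}$, so $\lambda(X)\ge n^\beta/\sqrt2$. As
$C_2(X)\le\sqrt2$, Theorem~\ref{main}(a) gives the lower bound.

For the upper bound, note that $\chi(X)$ is at most the norm of any
projection from $L_1(\mu)$ onto $X$. Lifting the unit vectors gives a right
inverse $R$ of $Q$ with $\|R\|\le2n^{1-1/p}$, and $I-RQ$ is such a
projection. Since $X$ has codimension $n$, there is also one of norm at most
$\sqrt n+2$ [GG].
\end{proof}

In particular, the space of functions in $L_1$ which are orthogonal to the
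first $n$ Rademacher functions has GL-l.u.st.\ constant of exact order
$\sqrt n$. This is the finite form of the example in the question of Bourgain
and Pisier.

\begin{remark}\label{needed}
The lattice $c_0(\ell_2)$ has $\lambda(c_0(\ell_2))=\infty$. Suppose, to the
contrary, that $\lambda(c_0(\ell_2))<\lambda<\infty$. Let
$Q:W\to\ell_\infty^n$ be a quotient map with kernel $\ell_2$. Let $L$ consist
of those $w\in\ell_\infty(\Omega;W)$ for which the coordinatewise product
$\sigma\cdot Qw(\sigma)$ does not depend on $\sigma\in\Omega$. This common
value defines a quotient map from $L$ onto $\ell_\infty^n$, with kernel
$\ell_\infty(\Omega;\ell_2)$. By Lemma~\ref{factor}, the unit vector basis has
a lifting $z$ with $\|z\|_{\Rad}\le\lambda$. The vectors
$w_i=\E_\sigma\,\sigma_iz_i(\sigma)$ satisfy $Qw_i=e_i$, and for every
$\theta\in\Omega$,
\[
\Big\|\sum_i\theta_iw_i\Big\|
=\Big\|\E_\omega\sum_i\omega_iz_i(\theta\cdot\omega)\Big\|\le\lambda.
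\]
So $Q$ has a right inverse of norm at most $\lambda$. Every extension of
$c_0$ by $\ell_2$ would then split locally, and hence split [J, Lemma~1.6].
This contradicts [KP, Corollary~4.2].
\end{remark}

We finish with extensions of $c_0$. The next corollary shows that the
quotient map in an exact sequence $0\to X\to L\to c_0\to0$ is never strictly
singular when $X$ is $\ell_1$, $L_1$, any other Banach lattice of finite
cotype, or the trace class.

\begin{corollary}\label{czero}
Let $X\subset L$ satisfy either hypothesis of Theorem~\ref{main}, and suppose
that $X$ is complemented in $X^{**}$. If $(y_i)\subset L/X$ is equivalent to
the unit vector basis of $c_0$, then a subsequence of $(y_i)$ lifts to a
sequence in $L$ which is equivalent to that basis.
\end{corollary}

\begin{proof}
Fix $l_i\in L$ with $Ql_i=y_i$. By Theorem~\ref{main}, the sequences
$(y_i)_{i\le n}$ have liftings $(l_i+\xi_i^n)_{i\le n}$ with uniformly bounded
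Rademacher norms. The same bound holds for their initial segments. Taking
weak$^*$ limits along a free ultrafilter, we get $\xi_i\in X^{\perp\perp}$
with $\sup_m\|(l_i+\xi_i)_{i\le m}\|_{\Rad}<\infty$.

Let $P$ project $X^{\perp\perp}$ onto $X$. As in Kwapie\'n's argument in
[KP, section~2], we have $\|l+P\xi\|\le(1+2\|P\|)\|l+\xi\|$ for $l\in L$ and
$\xi\in X^{\perp\perp}$. Indeed, if $\|l+\xi\|<1$, choose $x\in X$ with
$\|l-x\|<1$ and write $l+P\xi=(l-x)+P(x+\xi)$. Put $z_i=l_i+P\xi_i$. Then
$Qz_i=y_i$, and by L\'evy's inequality
\[
\Phi(\omega)=\sup_m\Big\|\sum_{i\le m}\omega_iz_i\Big\|
\]
is integrable on $\{-1,1\}^{\mathbb N}$.

What remains is the known extraction of a $c_0$ subsequence [Kw], [Bou1]. The
Walsh coefficients of $\Phi$ tend to zero. So we can choose $i_1<i_2<\cdots$
with $|\hat\Phi(S\cup\{i_k\})|\le4^{-k}$ for all
$S\subset\{i_1,\dots,i_{k-1}\}$. By Jensen's inequality, for every choice of
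signs,
\[
\Big\|\sum_{j\le k}\omega_{i_j}z_{i_j}\Big\|
\le\E[\Phi\mid\omega_{i_1},\dots,\omega_{i_k}]\le\E\Phi+1.
\]
This is the upper $c_0$ estimate for $(z_{i_j})$. The lower one follows by
applying $Q$.
\end{proof}

\section{Appendix}

We prove here the two facts quoted in section~1. The first is a consequence
of a theorem of Maurey [DJT, Theorems~10.9 and~11.14]: if $X$ has cotype $q$
and $r>q$, then every operator $T:\ell_\infty^m\to X$ satisfies
$\pi_r(T)\le C(q,r)\,C_q(X)\,\|T\|$.

\begin{proof}[Proof of Fact~\ref{renorm}]
Put $r=q+1$. Factor the inclusion of $G$ as $ba$ through a lattice
$E_0=\R^m$, with $\|b\|\le1$ and $\|a\|\le2\chi(X)$. Discard the coordinates
whose unit vectors are annihilated by $b$. Let $E$ be the same vector space,
with the norm
\[
\|e\|_E=\sup\Big\{\Big(\sum_j\|be_j\|^r\Big)^{1/r}:
\ \sum_j|e_j|^r\le|e|^r\Big\},
\]
where the supremum is over finite sequences $(e_j)$ in $E_0$. This quantity
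is the $r$-summing norm of the operator $t\mapsto b(te)$ from
$\ell_\infty^m$ to $X$. It is therefore a lattice norm, and
\[
\|be\|\le\|e\|_E\le C(q,r)\,C_q(X)\,\|e\|_{E_0}.
\]
If we take an admissible sequence for each of $e^1,\dots,e^N$, their union is
admissible for $(\sum_i|e^i|^r)^{1/r}$. So $E$ is $r$-concave with constant
one, and we may take $\gamma_q=2C(q,q+1)$.
\end{proof}

The following proof of Nasseri's inequality has the same ingredients as the
one in [N]: a spectral gap, the estimate \eqref{small}, and truncation. The
only difference is that we iterate the tail estimate, which lets us work in
$L_2$ instead of $L_{5/4}$.

\begin{proof}[Proof of Fact~\ref{scalar}]
Write $d_p(g)$ for the distance in $L_p(\Omega)$ from $g$ to the affine
functions. The joint laws of the points $\omega^j$ give
\begin{equation}\label{gap}
\begin{aligned}
\E|Dg|^2&=4\,\E g^2+4(\E g)^2-8\,\E(g\,T_{1/2}g)\\
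&=\sum_{|S|\ge2}(4-2^{3-|S|})\,\hat g(S)^2\ \ge\ 2\,d_2(g)^2.
\end{aligned}
\end{equation}

Let $h$ be a function which is not affine. After subtracting an affine
function and scaling, we may assume that $\|h\|_1=d_1(h)=1$. We have to bound
$\varepsilon=\E|Dh|$ from below. Put $\nu(s)=\PP(|h|>s)\le1/s$ and
$\tau(t)=\int_t^\infty\nu(s)\,ds\le1$. If $|h(\omega^0)|>4s$, then either
$|Dh|>s$ or $|h(\omega^j)|>s$ for some $j\in\{1,2,3\}$. By \eqref{small},
\[
\nu(4s)\le\PP(|Dh|>s)+3\,\nu(s)^{4/3}.
\]
Integrating over $s>t$ gives $\tau(4t)\le4\varepsilon+12\,t^{-1/3}\tau(t)$.
For $t\ge t_0=96^3$ the last coefficient is at most $1/8$. By induction,
\[
\tau(4^lt_0)\le5\varepsilon+8^{-l}\qquad(l=0,1,2,\dots).
\]

Let $t=4^lt_0$ and $g=\max\{-t,\min\{h,t\}\}$. Then $\|h-g\|_1=\tau(t)$, so
$\E|Dg|\le21\varepsilon+4\cdot8^{-l}$. Also $|Dg|\le4t$. Using \eqref{gap},
we get
\[
1\le\|h-g\|_1+d_2(g)
\le5\varepsilon+8^{-l}+\big(42\cdot4^lt_0\,\varepsilon+8t_02^{-l}\big)^{1/2}.
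\]
Fix $l$ with $8^{-l}+(8t_02^{-l})^{1/2}\le\frac12$. Then
$5\varepsilon+(42\cdot4^lt_0\,\varepsilon)^{1/2}\ge\frac12$, which bounds
$\varepsilon$ below by a positive absolute constant.
\end{proof}

\end{document}
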